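\documentclass{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\usepackage[numbers,sort]{natbib}

\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Splitting Planar Graphs of Girth $6$ into Short Paths by Weighting the Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
 Axenovich, Ueckerdt, and Weiner showed that a planar graph of girth at least $6$ can be colored from arbitrary lists of size $2$ so that all monochromatic components are paths of length at most $14$.
 Glebov later lowered $14$ to $2$.
 We give a self-contained proof of the stronger bound in about one page.
 It uses no induction, discharging, reducible configurations, or case analysis: for suitable edge costs, any coloring that minimizes the cost of the monochromatic edges has the required property.
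 The same argument yields a list version of the recent theorem of Grzesik \textit{et al.} on partitioning the maximum average degree.
\end{abstract}

\section{Introduction}

This paper is about vertex colorings in which every monochromatic component, that is, every connected component of a subgraph induced by one color, is a short path.
Graphs are finite, simple and non-empty, and lengths of paths are counted in edges.
For general planar graphs, three colors are enough to make all monochromatic components paths~\cite{Poh90}, but not to bound their lengths~\cite{CGH68}.
At girth $7$ two colors and length $1$ suffice, by a result of Borodin, Kostochka, and Yancey~\cite{BKY13}.
For girth $6$, Borodin and Ivanova~\cite{BI11} conjectured that two colors and length $2$ suffice.
The main theorem of Axenovich, Ueckerdt, and Weiner~\cite[Theorem~1]{AUW17} gives length $14$, even when every vertex has its own list of two colors.
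Glebov~\cite{Gle20} then obtained length $2$, again for lists.

Here, we give a short direct proof of Glebov's bound, and so of the main theorem of~\cite{AUW17}.
The only graph-theoretic input is the edge bound that comes from Euler's formula.

A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors.
An \emph{$L$-coloring} picks a color from $L(v)$ for each $v$; adjacent vertices may get the same color.
For a set $S$ of vertices, $e(S)$ is the number of edges with both ends in $S$.
The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(S)/|S|$ over all non-empty $S \subseteq V(G)$.

\begin{theorem}\label{thm:girth-6}
 Let $G$ be a planar graph of girth at least $6$, and let $L$ assign a list of size $2$ to each vertex.
 Then $G$ has an $L$-coloring whose monochromatic components are paths of length at most $2$.
\end{theorem}

A small change in the proof gives a general statement, which is not needed for Theorem~\ref{thm:girth-6}.

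\begin{theorem}\label{thm:mad}
 Let a real number $a_\alpha > 0$ be given for each color $\alpha$.
 Let $G$ be a graph and $L$ a list assignment with $\sum_{\alpha \in L(v)} a_\alpha > \mad(G)$ for every vertex $v$.
 Then $G$ has an $L$-coloring in which, for each color $\alpha$ that is used, the vertices of color $\alpha$ induce a graph of maximum average degree less than $a_\alpha$.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:survey} reviews earlier results and the origin of the ideas we use.
Theorem~\ref{thm:girth-6} is proved in Section~\ref{sec:girth-6}, which can be read on its own, and Theorem~\ref{thm:mad} in Section~\ref{sec:mad}.
Section~\ref{sec:conclusions} compares the proofs and lists two questions.

\section{Improper Colorings of Sparse Graphs}\label{sec:survey}

Asking for short paths restricts the degrees, the orders and the path lengths of the monochromatic components at once.
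Each restriction has also been studied separately.

\paragraph{Bounded degree.}
Havet and Sereni~\cite{HS06} showed that graphs with $\mad(G) < 3$ can be colored from lists of size $2$ with monochromatic degrees at most $2$.
Hendrey and Wood~\cite{HW19} gave a short proof that lists of size $k$ and $\mad(G) < \frac{2d+2}{d+2}k$ allow monochromatic degrees at most $d$.
These two statements exclude neither cycles nor long paths.

\paragraph{Bounded order or path length.}
For planar graphs of girth at least $6$ and lists of size $2$, Esperet and Ochem~\cite{EO16} obtained components on at most $12$ vertices, which need not be paths.
Glebov and Zambalaeva~\cite{GZ14} partitioned such graphs into two forests with no path of length greater than $4$.
For girth $5$, Glebov obtained $2$-colorings whose components are trees of diameter at most $6$~\cite{Gle18}, and list colorings whose components are trees on at most $515$ vertices~\cite{Gle20}.

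\paragraph{Decomposition theorems.}
Glebov's paper~\cite{Gle20} connects these problems with edge decompositions into forests.
Kim, Kostochka, West, Wu, and Zhu~\cite{KKWWZ13} proved the following case of the Strong Nine Dragon Tree Conjecture: if $e(S) \leq \frac32(|S|-1)$ for all non-empty $S$, then the edges split into two forests, the second having at most two edges in each component.
Coloring the first forest properly gives Theorem~\ref{thm:girth-6}.
On this route all the difficulty lies in the decomposition theorem.

Very recently, Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP26} answered a question of Hendrey, Norin, and Wood: if $a,b>0$ and $\mad(G) < a+b$, then the vertices split into two parts of maximum average degree less than $a$ and $b$, respectively.
With $a=b=\frac32$ this gives Theorem~\ref{thm:girth-6} when all lists are equal, and repeated application gives Theorem~\ref{thm:mad} when all lists are equal.

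\paragraph{Sources of the method.}
Minimizing the number of monochromatic edges goes back to Lov\'asz~\cite{Lov66} and is applied to lists in~\cite{HW19}.
Weighted versions, with weights taken from a Perron eigenvector, were used for majority colorings of digraphs~\cite{GKP17,KS18}.
Dividing each edge of a sparse graph between its ends is the fractional form of Hakimi's orientation theorem~\cite{Hak65}.
Our particular shares are the winning probabilities in the ranking model of Zermelo~\cite{Zer29} and of Bradley and Terry~\cite{BT52}, and we find them by a variant of Zermelo's likelihood maximization.
The integration over level sets is familiar from the densest subgraph problem~\cite{Cha00}.
What we contribute is the combination of these ideas; none of the results just listed is assumed.

\medskip

Theorem~\ref{thm:mad} has the following consequence, proved in Section~\ref{sec:mad}.
For $t=d+1$ its hypothesis is that of Hendrey and Wood, while its conclusion is stronger.

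\begin{corollary}\label{cor:trees}
 Let $k,t$ be positive integers and let $\mad(G) < \frac{2t}{t+1}k$.
 Then $G$ can be colored from any lists of size $k$ so that all monochromatic components are trees on at most $t$ vertices.
\end{corollary}

\section{Proof of Theorem~\ref{thm:girth-6}}\label{sec:girth-6}

\paragraph{Idea of the proof.}
We give each vertex $v$ a weight $x_v>0$ and divide each edge $uv$ between its ends, with $v$ receiving the \emph{share} $x_v/(x_u+x_v)$.
The weights can be chosen so that every vertex receives less than $\frac32$ in total.
The shares of a fixed vertex $v$ are proportional to the numbers $1/(x_u+x_v)$, which are symmetric in $u$ and $v$ and so can serve as edge costs.
In a cheapest coloring, every vertex then receives less than $\frac34$ from monochromatic edges.
Thus each monochromatic component has fewer than $\frac34$ edges per vertex, which makes it a path of length at most $2$.

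\paragraph{Choosing the weights.}
We write $N(v)$ for the set of neighbors of $v$.

\begin{lemma}\label{lem:weights}
 Let $G=(V,E)$ be a graph and $r$ a real number with $e(S) < r|S|$ for all non-empty $S \subseteq V$.
 Then there are positive reals $x_v$, $v \in V$, such that
 \[
  \sum_{u \in N(v)} \frac{x_v}{x_u+x_v} < r \qquad \text{for every } v \in V.
 \]
\end{lemma}
\begin{proof}
 As $G$ is finite, there is $\varepsilon>0$ with $e(S) \leq (r-2\varepsilon)|S|$ for all $S \subseteq V$.
 For $y \in [0,\infty)^V$ define
 \[
  F(y) = (r-\varepsilon)\sum_{v \in V} y_v + \sum_{uv \in E} \ln\bigl(\exp(-y_u)+\exp(-y_v)\bigr).
 \]
 The term of an edge $uv$ is at least $-\min(y_u,y_v)$.
 With $S_t = \{v : y_v > t\}$ we have
 \[
  \sum_{uv \in E} \min(y_u,y_v) = \int_0^\infty e(S_t)\,dt
  \leq (r-2\varepsilon)\int_0^\infty |S_t|\,dt = (r-2\varepsilon)\sum_{v \in V} y_v.
 \]
 Hence $F(y) \geq \varepsilon \sum_v y_v$.
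 So the continuous function $F$ tends to infinity with $\sum_v y_v$, and it attains its minimum on $[0,\infty)^V$ at some point $y$.
 Put $x_v = \exp(-y_v)$.
 Each coordinate of $y$ can be increased without leaving the domain, and therefore
 \[
  0 \leq \frac{\partial F}{\partial y_v}(y) = r-\varepsilon - \sum_{u \in N(v)} \frac{x_v}{x_u+x_v}
  \qquad \text{for every } v \in V. \qedhere
 \]
\end{proof}

\paragraph{Choosing the coloring.}
Let $G$ and $L$ be as in Theorem~\ref{thm:girth-6}.
Every non-empty vertex set $S$ satisfies $e(S) < \frac32|S|$.
This is clear if $S$ induces a forest.
Otherwise each of the $f$ faces in a plane drawing of $G[S]$ has at least $6$ edges on its boundary, so $6f \leq 2e(S)$, and Euler's formula gives $2 \leq |S| - e(S) + f \leq |S| - \frac23 e(S)$.

Take the weights from Lemma~\ref{lem:weights} with $r=\frac32$, and give each edge $uv$ the \emph{cost} $1/(x_u+x_v)$.
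Choose an $L$-coloring for which the total cost of the monochromatic edges is minimum.

Fix a vertex $v$, and let $M(v)$ be the set of its neighbors of the same color.
Switching $v$ to the other color in $L(v)$ replaces the monochromatic edges at $v$ by a disjoint set of edges at $v$, and affects no other edge.
By minimality, the new set costs at least as much as the old one.
So the monochromatic edges at $v$ carry at most half of the cost of all edges at $v$.
Multiplying by $x_v$, we get
\[
 \sum_{u \in M(v)} \frac{x_v}{x_u+x_v} \;\leq\; \frac12 \sum_{u \in N(v)} \frac{x_v}{x_u+x_v} \;<\; \frac34 .
\]

Now let $C$ be the vertex set of a monochromatic component.
The component is connected and the two shares of each edge add up to $1$, so
\[
 |C|-1 \;\leq\; e(C) \;=\; \sum_{v \in C}\,\sum_{u \in M(v)} \frac{x_v}{x_u+x_v} \;<\; \frac34\,|C|.
\]
It follows that $|C| \leq 3$, and then that $e(C) \leq 2$.
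A connected graph with at most two edges is a path of length at most $2$.
\qed

\section{Proof of Theorem~\ref{thm:mad}}\label{sec:mad}

Let $A$ be the minimum of $\sum_{\alpha \in L(v)} a_\alpha$ over all vertices $v$.
Since $A > \mad(G) \geq 0$, Lemma~\ref{lem:weights} provides weights $x_v$ for $r = A/2$.
Let an edge $uv$ with both ends of color $\alpha$ cost $1/(a_\alpha(x_u+x_v))$, let all other edges cost nothing, and choose a cheapest $L$-coloring.

For a vertex $v$ and a color $\beta$, let $s_\beta(v)$ be the sum of $x_v/(x_u+x_v)$ over the neighbors $u$ of $v$ that have color $\beta$.
If $v$ alone is recolored with $\beta$, then the edges at $v$ cost $s_\beta(v)/(a_\beta x_v)$ in total.
So the actual color $\alpha$ of $v$ satisfies $s_\alpha(v)/a_\alpha \leq s_\beta(v)/a_\beta$ for all $\beta \in L(v)$.
Consequently
\[
 A\,\frac{s_\alpha(v)}{a_\alpha} \;\leq\; \sum_{\beta \in L(v)} a_\beta\,\frac{s_\alpha(v)}{a_\alpha} \;\leq\; \sum_{\beta \in L(v)} s_\beta(v) \;<\; \frac{A}{2},
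\]
that is, $s_\alpha(v) < a_\alpha/2$.
Every non-empty set $S$ of vertices of color $\alpha$ therefore has $e(S) \leq \sum_{v \in S} s_\alpha(v) < a_\alpha|S|/2$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
 Apply Theorem~\ref{thm:mad} with $a_\alpha = \frac{2t}{t+1}$ for all $\alpha$.
 The vertex set $C$ of a monochromatic component satisfies $|C|-1 \leq e(C) < \frac{t}{t+1}|C|$.
 Hence $|C| \leq t$ and $e(C) = |C|-1$.
\end{proof}

\section{Conclusions and open questions}\label{sec:conclusions}

We have proved the main theorem of~\cite{AUW17}, with $2$ in place of $14$, by two minimizations, one for the weights and one for the coloring.
The original proof bounds the face lengths of an extremal counterexample, discharges along a system of facial paths, and colors four families of arbitrarily large reducible configurations.
None of these steps is needed here.
Nor do we need the decomposition theorem of~\cite{KKWWZ13} or the partition theorem of~\cite{GKKLP26}; the latter is reproved, with lists, in Section~\ref{sec:mad}.
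Our account of~\cite{Gle20,GKKLP26} rests on their stated results rather than on their full proofs, so an overlap in method is not excluded.

Two questions are not settled by our argument.
The first, raised in~\cite{AUW17}, is whether paths of length at most $1$ suffice for $2$-colorings of planar graphs of girth $6$.
A proof would have to use more than $\mad(G)<3$, since there are graphs with maximum average degree arbitrarily close to $\frac{14}{5}$ that have no such coloring~\cite{BKY13}.

The second concerns planar graphs of girth $5$.
They satisfy $\mad(G) < \frac{10}{3}$, so Corollary~\ref{cor:trees} with $k=2$ and $t=5$ makes all monochromatic components trees on at most $5$ vertices.
(This also follows from a forest decomposition of Mies and Moore~\cite{MM24}.)
Can the components always be made paths of bounded length?

\end{document}
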